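# The Identities of the Well-Founded Fixed Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximation fixpoint theory defines the well-founded semantics of logic programs, and of many other formalisms, as one operation on functions over complete lattices. Carayol and Ésik showed that this operation violates some standard laws of recursion. They asked whether its valid identities can be decided, and how they can be axiomatised. We answer both questions. An identity is valid exactly if its two sides unfold to the same tree and, along each infinite branch, eventually call their outermost recurring recursion at the same positions. Validity is NL-complete, and every invalid identity is refuted by finite normal logic programs. Three laws together with the commutative identities form a complete axiomatisation, whereas no finite set of identities does. Our starting point is a recent translation of well-founded SHACL into the μ-calculus, which we lift to nested definitions over arbitrary complete lattices.

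## 1 Introduction

The *well-founded semantics* gives a unique, possibly three-valued meaning to recursive definitions with negation (Van Gelder, Ross, and Schlipf 1991). *Approximation fixpoint theory* reduces it to a single operation on functions over complete lattices (Denecker, Marek, and Truszczyński 2000). This one operation serves logic programs, default and autoepistemic logic, and recursive SHACL (Bogaerts and Jakubowski 2021). In all these settings, large definitions are built from modules that may later be unfolded, split or merged. The rewritings that are safe regardless of the content of the modules are the *identities* of the operation.

For least fixed points, identities are well understood. Two expressions are equal exactly if they unfold to the same infinite tree, and the valid identities are those of *iteration theories* (Bloom and Ésik 1993). Carayol and Ésik (2016) discovered that the well-founded fixed point satisfies only some of these laws. They left two questions: is there an algorithm that decides whether an identity holds, and what is an axiomatic description of the identities that do? To our knowledge, both have remained open.

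This paper answers both questions. Our first result identifies what the well-founded semantics observes beyond the unfolded tree. On each infinite branch, it observes the positions at which the outermost recurring recursion is called, up to finitely many exceptions, and nothing else. This makes validity NL-complete, and hence decidable in polynomial time. Our second result is a complete equational axiomatisation, together with a proof that no finite one exists. We also find that nested well-founded definitions form a strict hierarchy, although nested least fixed points can always be flattened.

The idea behind these results comes from Oudshoorn, Ortiz, and Šimkus (2026). To compare recursive SHACL documents, they keep a positive and a negative copy of each shape. They bind the first by a least fixed point, and the second by a greatest fixed point nested inside it. Negation then merely switches between the copies, and what remains of the semantics is a parity condition on infinite paths. Related views of negation go back to the alternating fixpoint of Van Gelder (1993) and to justification theory (Denecker, Brewka, and Strass 2015). We use the fact that the signed translation is exact over every complete lattice, also in the presence of parameters. It can therefore be applied at each level of a nested definition, with unknown modules in place of shape expressions.

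## 2 Preliminaries

**Well-founded Fixed Points.** Let $L$ be a complete lattice. The *precision order* on $L^2$ is given by $(a,b)\le_p(a',b')$ iff $a\le a'$ and $b'\le b$. For a $\le_p$-monotone function $F=(F_1,F_2)$ on $L^2$, let

$$S_F(a,b):=\big(\mathrm{lfp}\,F_1(\cdot,b),\ \mathrm{lfp}\,F_2(a,\cdot)\big).$$

The *well-founded fixed point* $\mathit{WF}(F)$ is the $\le_p$-least fixed point of $S_F$. Tuples of pairs are treated as pairs over the product lattice.

**Terms.** We fix sorts, sorted variables and sorted function symbols. All terms, substitutions and maps below respect sorts. Terms are given by

$$t::=x\mid f(t_1,\dots,t_m)\mid \mathsf{wf}_x(\bar x\leftarrow\bar t).$$

Here $\bar x\leftarrow\bar t$ is a *system*: a finite set of equations $y\leftarrow t_y$, one for each $y\in\bar x$, and $x$ is one of these variables. The *binder* $\mathsf{wf}$ binds $\bar x$ in all $t_y$, and we identify terms up to renaming of bound variables. Without a subscript, $\mathsf{wf}(\bar x\leftarrow\bar t)$ is the tuple of all components. We write $\bot$ for $\mathsf{wf}(x\leftarrow x)$. The *height* of a binder is one more than the greatest height of a binder inside it, and 1 if there is none.

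An *interpretation* assigns a complete lattice to each sort, and a $\le_p$-monotone function on pairs to each symbol. Given values for the free variables, $\bar t$ defines a function of $\bar x$, and $\mathsf{wf}(\bar x\leftarrow\bar t)$ denotes its well-founded fixed point. This value is again monotone in the free variables. An identity $s=t$ is *valid* if both sides have the same value under all interpretations and all values of the variables.

This is the language of Carayol and Ésik, cartesian categories with a dagger operation, written with variables. Sorts are their object variables, a morphism variable is a tuple of symbols, composition is substitution, and $\mathsf{wf}$ is the dagger. The notation builds in the cartesian laws and two further laws that they verify. Substitution commutes with $\mathsf{wf}$ (the *parameter identity*), and the order of equations is immaterial (the *permutation identity*).

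**Logic Programs.** A *program interpretation* assigns to every sort the lattice $2^N$, for a finite set $N$ of atoms. A pair $(a,b)$ makes the atoms in $a$ true and those outside $b$ false. Each $m$-ary symbol is given by a normal logic program with heads in $N$, whose body literals refer to atoms of the $m$ arguments. The symbol makes an atom true if some body for it is true, and false if all bodies for it are false.

**Example 1.** The terms $\mathsf{wf}(x\leftarrow f(x))$ and $\mathsf{wf}(x\leftarrow f(f(x)))$ would be equal if $\mathsf{wf}$ were a least fixed point. Now let $N$ consist of one atom, and let $f$ be negation. The first term leaves the atom undefined, and the second makes it false.

## 3 Identities of the Well-founded Fixed Point

We study the following two problems.

- **Validity:** Given terms $s$ and $t$, decide whether $s=t$ is valid.
- **Axiomatisation:** Find explicit identities from which all valid ones follow by equational reasoning.

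Previous work treats individual laws. Carayol and Ésik (2016) prove, among others, the fixed point identity and the group identities. They refute the composition, squaring, pairing and double dagger identities. Vennekens, Gilis, and Denecker (2006) show that stratified operators can be solved stratum by stratum. For terms built from lattice operations and least and greatest fixed points, Santocanale (2002) decides inequalities by games. We know of no decision procedure or complete system for $\mathsf{wf}$.

**Schemes.** We represent terms by graphs that remember where recursive calls take place.

**Definition 1.** A *scheme* has a finite set of nodes, each labelled by a symbol. A node $v$ with an $m$-ary symbol has edges $(v,1),\dots,(v,m)$. An edge is either an *exit*, labelled by a term, or *internal*, in which case it has a target node and a *level* in $\mathbb N$. A *loop* is the set of edges of a non-empty closed walk. For a loop $C$, let $\mathit{top}(C)$ be the set of its edges of greatest level.

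The scheme $G_t$ of a term $t$ has the occurrences of symbols in $t$ as nodes. Its edges are found by *silent walks* through the subterm occurrences of $t$:

- From $\mathsf{wf}_x(\bar x\leftarrow\bar t)$, the walk moves to $t_x$.
- From a bound occurrence of $x$, it moves to the right-hand side $t_x$. We say that it *calls* the binder of $x$.
- At a symbol or a free variable, it stops, and this is its *result*. If it never stops, its result is $\bot$.

The edge $(v,k)$ leads to the result of the walk from the $k$-th argument of $v$. If this result is a node, the level of the edge is the greatest height of a binder called on the way, or 0 if none is called. Otherwise the edge is an exit. The *entry* of $G_t$ is the result of the walk from the root of $t$.

Unravelling $G_t$ from its entry and forgetting levels gives a tree, the *unfolding* of $t$. An infinite branch $\beta$ of this tree is a walk $e_1e_2\cdots$ in $G_t$. If $\ell$ is the greatest level that occurs infinitely often on it, we let

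$$\mathit{cut}_t(\beta):=\{n\mid e_n\text{ has level }\ell\}.$$

**Definition 2.** Terms $s$ and $t$ *agree* if they have the same unfolding and, for each infinite branch $\beta$, the sets $\mathit{cut}_s(\beta)$ and $\mathit{cut}_t(\beta)$ differ in only finitely many positions.

**Example 2.** Both terms of Example 1 unfold to $f(f(f(\cdots)))$. Their cut sets consist of all positions and of the even positions, respectively, so they do not agree. In contrast, $\mathsf{wf}_x(x\leftarrow f(y),\,y\leftarrow f(x))$ agrees with $\mathsf{wf}(x\leftarrow f(x))$.

Suppose that $s$ and $t$ have the same unfolding. Their *product* $P$ consists of the pairs of nodes that are reached from the two entries by the same sequence of argument positions. It inherits symbols, exits and edges from both sides. Each internal edge has an $s$-level and a $t$-level, so we obtain two schemes $P_s$ and $P_t$ that differ only in levels.

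**Lemma 1.** *Terms $s$ and $t$ with the same unfolding agree iff $\mathit{top}_s(C)=\mathit{top}_t(C)$ for each loop $C$ of $P$.*

*Proof.* The edges that a branch uses infinitely often form a loop $C$ of $P$, and the branch eventually stays in $C$. From then on, $n$ belongs to the cut set for $s$ iff the $n$-th edge belongs to $\mathit{top}_s(C)$, and likewise for $t$. So the cut sets differ finitely iff $\mathit{top}_s(C)=\mathit{top}_t(C)$. Every loop arises from some branch, since all nodes of $P$ are reachable. ∎

**Axioms.** We write $\vdash s=t$ if $s=t$ follows from the laws below by equational reasoning, including replacement under binders. An equation between tuples stands for the equations between their components.

- **(Fix)** $\mathsf{wf}(\bar x\leftarrow\bar t)=\bar t\,[\mathsf{wf}(\bar x\leftarrow\bar t)/\bar x]$.
- **(Split)** If no variable of $\bar y$ is free in $\bar t$, and $\bar a$ is $\mathsf{wf}(\bar x\leftarrow\bar t)$, then
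$$\mathsf{wf}(\bar x\leftarrow\bar t,\ \bar y\leftarrow\bar u)=\big(\bar a,\ \mathsf{wf}(\bar y\leftarrow\bar u[\bar a/\bar x])\big).$$
- **(Alias)** For distinct variables $x$ and $y$,
$$\mathsf{wf}(x\leftarrow y,\ y\leftarrow u,\ \bar z\leftarrow\bar v)=\mathsf{wf}(x\leftarrow u,\ y\leftarrow u,\ \bar z\leftarrow\bar v).$$
- **(Com)** Let $h$ map $\bar z$ onto fresh variables $\bar x$. If replacing every $z'\in\bar z$ by $h(z')$ turns each $r_z$ syntactically into $t_{h(z)}$, then
$$\mathsf{wf}_z(\bar z\leftarrow\bar r)=\mathsf{wf}_{h(z)}(\bar x\leftarrow\bar t).$$

In categorical notation, each of the first three laws is a single identity. The fourth is an infinite family, a form of the *commutative identities* of Ésik (1980). We can now state our main result.

**Theorem 1.** *For all terms $s$ and $t$, the following are equivalent:*

1. *$s=t$ is valid;*
2. *$s=t$ holds in all program interpretations;*
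3. *$s$ and $t$ agree;*
4. *$\vdash s=t$.*

The implication from 1 to 2 is trivial. Propositions 1, 2 and 3 below show that 4 implies 1, that 3 implies 4, and that 2 implies 3. As a consequence, the identities do not change if symbols are restricted to any class of functions that contains the program operators, such as the symmetric or the consistent ones.

## 4 Translating Well-founded Fixed Points into μ-calculus

Let $L^+$ be $L$, and let $L^-$ be $L$ with the reversed order. Then $(L^2,\le_p)$ is the product $L^+\times L^-$. A $\le_p$-monotone function is thus a pair $F=(F^+,F^-)$ of functions that are monotone in both arguments. We write $\mu$ and $\nu$ for least and greatest fixed points in these orders. The next lemma is the lattice form of the translation of Oudshoorn, Ortiz, and Šimkus.

**Lemma 2.** *Let $b(a):=\nu z.F^-(a,z)$ and $a^*:=\mu a.F^+(a,b(a))$. Then $\mathit{WF}(F)=(a^*,b(a^*))$.*

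*Proof.* A least fixed point in $L$ is a greatest fixed point in $L^-$. Hence the fixed points of $S_F$ are the pairs $(a,b(a))$ with $a=\mu z.F^+(z,b(a))$. Since $b(\cdot)$ is monotone, the least such pair has first component $\mu a.\mu z.F^+(z,b(a))$. This equals $a^*$ by the diagonal rule $\mu a.\mu z.g(z,a)=\mu a.g(a,a)$ (see Arnold and Niwiński 2001). ∎

We refer to $F^-(a,\cdot)$ as the *inner map* and to $a\mapsto F^+(a,b(a))$ as the *outer map*. The lemma gives a uniform proof that our axioms are sound. For (Fix), (Split) and (Com), this is essentially known from the work cited in Section 3.

**Proposition 1.** *If $\vdash s=t$, then $s=t$ is valid.*

*Proof.* For (Fix), note that $(a^*,b(a^*))$ is a fixed point of $F$.

For (Split), the $\bar x$-part of the inner map does not depend on $\bar y$. Its greatest fixed point is therefore found by solving for $\bar x$ first and substituting the result. The $\bar x$-part of the outer map then does not depend on $\bar y$ either, so its least fixed point is found in the same way. This computes the right-hand side.

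For (Alias), the equations $x=y,\ y=u$ have the same solutions as $x=u,\ y=u$. So the inner maps of the two systems have the same fixed points, and give the same $b(\cdot)$. The outer maps then have the same fixed points too.

For (Com), let $T$ and $R$ be the functions defined by $\bar t$ and $\bar r$. Let $\iota$ send a tuple indexed by $\bar x$ to the tuple whose $z$-component is its $h(z)$-component. Then $R\circ\iota=\iota\circ T$. Moreover, $\iota$ acts separately on the two signs and preserves all meets and joins. By transfinite induction on approximants, $\iota(b_T(a))=b_R(\iota a)$ for all $a$. So $\iota$ commutes with the outer maps, and the same induction gives $\iota(a_T^*)=a_R^*$. ∎

For program interpretations, we identify an element of $L^-$ with its set of false atoms. A value is then a vector of bits with *signed coordinates*: $(n,+)$ says that atom $n$ is true, and $(n,-)$ says that it is false. The precision order is the order on bit vectors.

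**Lemma 3.** *Suppose that each signed coordinate of $F$ is a constant or a copy of one signed coordinate of its argument. Starting from a coordinate, follow the copies. If this reaches a constant, then $\mathit{WF}(F)$ has that value at the starting coordinate. If it reaches a cycle, then the value is 1 iff all coordinates on the cycle are negative.*

*Proof.* We apply Lemma 2. In $b(a)$, a negative coordinate takes the value of the first positive coordinate or constant that it reaches, and the value 1 if it reaches neither. The least fixed point of the outer map assigns 0 to all remaining cycles, that is, to those with a positive coordinate. ∎

## 5 Completeness

We now turn schemes back into terms. For a scheme $G$, we define a tuple $[G]$ of terms with one component for each node.

- If $G$ has no internal edge, then $[G]_v$ is the symbol of $v$ applied to the labels of its exits.
- Otherwise, let $d$ be the greatest level, and take a fresh variable $z_w$ for each node $w$. Let $G^\circ$ result from $G$ by turning every edge of level $d$, with target $w$ say, into an exit labelled $z_w$. Then $[G]:=\mathsf{wf}(\bar z\leftarrow[G^\circ])$.

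By (Fix), a binder whose variables do not occur can be dropped. Hence $\vdash[G]=\mathsf{wf}(\bar z\leftarrow[G^\circ])$ also holds if $d$ exceeds all levels. Substituting into $[G]$ is the same as substituting into the exits of $G$. Replacing exits by provably equal terms gives a provably equal tuple.

A set $W$ of nodes is *closed* if no internal edge leaves it. In that case, $G|W$ is the restriction of $G$ to $W$. The scheme $G/W$ consists of the remaining nodes, where each edge into $w\in W$ becomes an exit labelled $[G|W]_w$.

**Lemma 4.** *If $W$ is closed, then $\vdash[G]_v=[G|W]_v$ for $v\in W$, and $\vdash[G]_v=[G/W]_v$ for $v\notin W$.*

*Proof.* We use induction on the number of levels that occur. The claim is trivial without internal edges. Otherwise, the induction hypothesis for $G^\circ$ lets us rewrite the system that defines $[G]$ as

$$\bar z_W\leftarrow[G^\circ|W],\qquad \bar z'\leftarrow[G^\circ/W],$$

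where $\bar z'$ are the variables of the nodes outside $W$. These do not occur in the first part. By (Split), the $W$-components are $\bar a:=\mathsf{wf}(\bar z_W\leftarrow[G^\circ|W])$, which provably equals $[G|W]$. The other components are $\mathsf{wf}(\bar z'\leftarrow[H])$, where $H$ is $G^\circ/W$ with $\bar a$ substituted for $\bar z_W$.

Consider an edge of $G$ from outside $W$ into $w\in W$. In $H$, it is an exit labelled $a_w$ if its level is $d$. Otherwise its label is $[G^\circ|W]_w[\bar a/\bar z_W]$, which equals $a_w$ by (Fix). So $H$ is $(G/W)^\circ$ up to provable equality of exits. ∎

**Lemma 5.** *For each term $t$, we have $\vdash t=[G_t]_v$ if the entry of $G_t$ is a node $v$, and $\vdash t=e$ if the entry $e$ is a variable or $\bot$.*

*Proof.* We use induction on $t$. Variables are trivial. If $t=f(t_1,\dots,t_m)$, then $G_t$ is the disjoint union of the schemes $G_{t_k}$ together with a root that has no incoming edges. The claim follows from Lemma 4 and the induction hypothesis.

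Let $t=\mathsf{wf}_x(\bar x\leftarrow\bar t)$ have height $d$. Let $U$ be the disjoint union of the schemes $G_{t_y}$ for $y\in\bar x$. All its levels are below $d$. By the induction hypothesis and Lemma 4, we can replace each $t_y$ by a term $[U]_w$, a variable, or $\bot$.

We add an equation $z_w\leftarrow[U]_w$ for each node $w$ of $U$. By (Split), this does not change the $\bar x$-components. Using (Alias), we then replace each equation $y\leftarrow[U]_w$ with $y\in\bar x$ by $y\leftarrow z_w$. Now the right-hand side of every $y\in\bar x$ is a variable or $\bot$. We eliminate these variables one at a time.

- Suppose the equation is $y\leftarrow y'$ for another variable $y'$ of the system. Then (Alias) gives $y$ the right-hand side of $y'$, and (Com) merges the two variables. The effect is to delete the equation and substitute $y'$ for $y$.
- Suppose the right-hand side is $y$, or $\bot$, or a free variable. Then (Split) and (Fix) delete the equation and substitute $\bot$, or $\bot$, or that variable, respectively.

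In the end, each $y\in\bar x$ has been replaced by the result of the silent walk from $y$, with $z_w$ standing for the node $w$. The exits of $U$ that have become variables $z_w$ are exactly the edges of level $d$ in $G_t$. So the remaining system is $\bar z\leftarrow[G_t^\circ]$, and the $x$-component has become the term for the entry of $G_t$. ∎

The next two lemmas allow us to change the levels and the nodes of a scheme. The first peels off strongly connected components, in the way familiar from parity automata (Carton and Maceiras 1999).

**Lemma 6.** *If $G$ and $H$ differ only in levels, and $\mathit{top}_G(C)=\mathit{top}_H(C)$ for each loop $C$, then $\vdash[G]=[H]$.*

*Proof.* We use induction on the number of nodes plus internal edges. Without internal edges, the two schemes coincide.

Suppose that there is a non-empty proper closed set $W$. The induction hypothesis gives $\vdash[G|W]=[H|W]$. So $G/W$ and $H/W$ have provably equal exits, and the induction hypothesis also gives $\vdash[G/W]=[H/W]$. Lemma 4 concludes this case.

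Otherwise, the scheme is strongly connected, and all its internal edges form one loop. Hence $G$ and $H$ have the same edges of greatest level. The induction hypothesis gives $\vdash[G^\circ]=[H^\circ]$, and therefore $\vdash[G]=[H]$. ∎

A *cover* $h:G\to H$ is a map on nodes that preserves symbols and satisfies the following for all $v$ and $k$. The edges $(v,k)$ and $(h(v),k)$ are either exits with the same label, or internal edges of the same level with targets $w$ and $h(w)$.

**Lemma 7.** *If $h:G\to H$ is a cover, then $\vdash[G]_v=[H]_{h(v)}$ for each node $v$.*

*Proof.* We use induction on the number of levels that occur in $G$. The image of $h$ is closed, so by Lemma 4 we may assume that $h$ is onto. Without internal edges, the two terms coincide. Otherwise, $G$ and $H$ have the same greatest level. Write $z_v$ for the new variables of $G^\circ$, and $x_w$ for those of $H^\circ$.

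Since (Com) has a syntactic premise, we first bring the right-hand sides into a common form. Let $m$ be the size of the largest fibre of $h$. Let $K$ be the scheme whose nodes are the $m$-tuples $\tau$ of nodes of $G$ with a common image, which we denote by $h(\tau)$. Targets are defined componentwise. Symbols, levels and exits are those of $h(\tau)$. The new exits of $K^\circ$ are variables $y_\tau$. From $K^\circ$ we obtain

- schemes $K_1,\dots,K_m$, where $K_j$ has $z_{\tau_j}$ in place of each $y_\tau$, and
- a scheme $K_0$, which has $x_{h(\tau)}$ in place of each $y_\tau$.

The $j$-th projection is a cover $K_j\to G^\circ$, and $\tau\mapsto h(\tau)$ is a cover $K_0\to H^\circ$. All these schemes have fewer levels than $G$.

For each node $w$ of $H$, fix a tuple $\tau(w)$ that lists the whole fibre of $w$, possibly with repetitions. For each node $v$ of $G$, fix a position $j(v)$ at which $v$ occurs in $\tau(h(v))$. Put

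$$r_v:=[K_{j(v)}]_{\tau(h(v))},\qquad t_w:=[K_0]_{\tau(w)}.$$

By the induction hypothesis, $\vdash[G^\circ]_v=r_v$ and $\vdash[H^\circ]_w=t_w$. Replacing every $z_u$ by $x_{h(u)}$ turns each $K_j$ into $K_0$, and hence turns $r_v$ syntactically into $t_{h(v)}$. So (Com) applies to the systems $\bar z\leftarrow\bar r$ and $\bar x\leftarrow\bar t$, which proves the claim. ∎

**Proposition 2.** *If $s$ and $t$ agree, then $\vdash s=t$.*

*Proof.* If one entry is a variable or $\bot$, then the other entry is the same, and Lemma 5 applies. Otherwise, let $u$ and $v$ be the entries. The two projections are covers $P_s\to G_s$ and $P_t\to G_t$. We obtain

$$\vdash\ s=[G_s]_u=[P_s]_{(u,v)}=[P_t]_{(u,v)}=[G_t]_v=t.$$

The outer equations come from Lemma 5, the next two from Lemma 7, and the middle one from Lemmas 1 and 6. ∎

**Countermodels.** It remains to separate terms that do not agree. Call a program interpretation *simple* if each of its programs has at most one rule for each atom, with at most one body literal. Every signed coordinate of a symbol is then a constant or a copy, and negation changes the sign.

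In a scheme $G$, a simple interpretation thus determines a walk on triples of a node, an atom and a sign. The value of $[G]$ at such a triple can be read off from this walk:

> (∗) If the walk reaches a constant or an exit, the value is the one found there. If it reaches a cycle, the value is 1 iff every edge of greatest level on the cycle arrives at a negative sign.

This follows by induction on the number of levels. By the induction hypothesis, each coordinate of $[G^\circ]$ is either constant in $\bar z$, or a copy of the coordinate of $\bar z$ at which the walk first crosses an edge of greatest level. Lemma 3 then gives (∗) for $[G]$.

**Proposition 3.** *If $s$ and $t$ do not agree, then $s=t$ fails in a simple program interpretation.*

*Proof.* By Lemma 5 and Proposition 1, we may evaluate $s$ and $t$ on their schemes. We distinguish two cases.

*The unfoldings differ.* Take a shortest sequence $k_0,\dots,k_{n-1}$ of argument positions that leads to different labels. Let $f_0,\dots,f_{n-1}$ be the common symbols on the way, and let $N=\{0,\dots,n\}$. For $i<n$, let $f_i$ define atom $i$ as atom $i+1$ of its $k_i$-th argument.

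At least one of the two differing labels is not $\bot$. We make it true at atom $n$, by a fact if it is a symbol and by the choice of its value if it is a variable. All other symbols and variables are false at atom $n$, and so is $\bot$. By (∗), exactly one of $s$ and $t$ is true at atom 0.

*The unfoldings coincide.* By Lemma 1 and symmetry, $P$ has a loop $C$ with an edge $e\in\mathit{top}_s(C)\setminus\mathit{top}_t(C)$. Take a walk from the entry to $C$, followed by a closed walk whose set of edges is $C$. Let $N$ be the set of steps of this lasso, with 0 the first step. Let $\sigma(i)$ be the step after $i$, where the last step is followed by the first step of the closed part.

Fix a step $i_0$ of the closed part that traverses $e$. Put $\pi(\sigma(i_0)):=+$, and $\pi(i):=-$ for all other steps $i$. If step $i$ leaves a node labelled $f$ through its $k$-th edge, let $f$ define atom $i$ as atom $\sigma(i)$ of its $k$-th argument. This literal is negated iff $\pi(i)\ne\pi(\sigma(i))$. There are no other rules.

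Start at the entry with atom 0 and sign $\pi(0)$. In both $G_s$ and $G_t$, the walk follows the lasso and has sign $\pi(i)$ at atom $i$. On the cycle, only step $i_0$ arrives at a positive sign. The edge of this step has greatest level on the cycle for $s$, but not for $t$. By (∗), the value is 0 for $s$ and 1 for $t$. ∎

This completes the proof of Theorem 1.

## 6 Complexity Results

**Deciding Validity.** Lemma 1 reduces validity to a search in the product of two schemes.

**Theorem 2.** *Validity is NL-complete.*

*Proof.* Silent walks are deterministic, and their divergence is detected with a step counter. Heights are computed by counting brackets. So $G_s$ and $G_t$ can be constructed in logarithmic space.

By Theorem 1 and Lemma 1, $s=t$ is invalid iff one of the following holds:

- some sequence of argument positions leads to different labels, or
- on some closed walk in $P$, some edge attains the maximum of exactly one of the two level functions.

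Both witnesses can be guessed step by step, storing a constant number of nodes and levels. Membership follows since NL is closed under complement (Immerman 1988; Szelepcsényi 1988).

For hardness, take a directed graph in which each vertex $v$ has two successors $v'$ and $v''$, and take vertices $u\ne w$. Form the equations $x_v\leftarrow f(x_{v'},x_{v''})$ for $v\ne w$. Add $x_w\leftarrow y$ for $s$, and $x_w\leftarrow y'$ for $t$, where $y$ and $y'$ are distinct free variables. Let $s$ and $t$ be the $x_u$-components of the two systems. They agree iff $w$ is not reachable from $u$. ∎

Categorical notation can be exponentially shorter than ours, because composition shares subterms. Validity is still decidable in polynomial time for such inputs, as one can build schemes directly, with one node for each component of each occurrence of a morphism variable. Tupling is disjoint union. Composition joins exits to entries by edges of level 0, which is correct by Lemma 4. The dagger adds a level, as in Lemma 5. The proofs of Propositions 2 and 3 apply unchanged to the resulting schemes.

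**Nesting Depth.** Every term built with least fixed points is equal to a component of a single flat system. For $\mathsf{wf}$, no bound on the nesting suffices.

**Corollary 1.** *For $d\ge1$, every term that is validly equal to*

$$t_d:=\mathsf{wf}(x_d\leftarrow\cdots\mathsf{wf}(x_1\leftarrow f(x_1,\dots,x_d))\cdots)$$

*contains a binder of height at least $d$.*

*Proof.* The scheme of $t_d$ has one node, whose $k$-th edge is a self-loop of level $k$. Suppose that $s=t_d$ is valid. Then all edges of the product $P$ are internal. Let $C_d$ be the edge set of a bottom strongly connected component of $P$. Given $C_k$ with $k>1$, delete its $k$-th edges, and let $C_{k-1}$ be the edge set of a bottom component of the remainder.

Each $C_k$ is a loop that contains exactly the first $k$ edges of each of its nodes. By Theorem 1 and Lemma 1, $\mathit{top}_s(C_k)$ consists of the $k$-th edges. So the greatest $s$-levels of $C_d,\dots,C_1$ decrease strictly. They are positive, since every cycle of $G_s$ calls a binder. Hence the first of them is at least $d$. ∎

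**Finite Axiomatisations.** Finally, we show that some infinite family like (Com) is unavoidable. The argument with large primes is adapted from regular algebra (Conway 1971) and iteration theories (Bloom and Ésik 2000).

**Theorem 3.** *For every finite set $E$ of valid identities, some cartesian category with a dagger satisfies $E$ but violates a valid identity. Hence the valid identities have no finite equational axiomatisation.*

*Proof.* Let $m$ bound the number of symbol occurrences in the terms of $E$, and let $p>m$ be prime. We define a category whose objects are finite sets of coordinates, with disjoint union as product. A morphism from $I$ to $J$ gives each $j\in J$ either one of two constants $c_0,c_1$, or a pointer to some $i\in I$ with a weight in $\mathbb N$. Composition follows pointers, adds weights and retains constants.

The dagger follows pointers through the recursive coordinates. If it reaches a constant, it returns that constant. If it reaches a parameter, it returns a pointer with the accumulated weight. If it reaches a cycle, it returns $c_0$ if $p$ divides the weight of the cycle, and $c_1$ otherwise. The parameter and permutation identities clearly hold.

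Interpret sorts and symbols by arbitrary objects and morphisms. A term and a coordinate determine a walk on pairs of a subterm occurrence and a coordinate. The walk moves like a silent walk at binders and bound variables, and follows the pointer at a symbol. By induction on the term, its value is obtained from this walk by the rule just given for the dagger. Recording only the symbols yields a walk on pairs of a node and a coordinate, with the same cycle weight. Here an exit $\bot$ gives $c_0$.

Let $s=t$ belong to $E$. By Theorem 1, both sides have the same unfolding. So their walks follow the same branch, with the same coordinates and weights. If the branch is finite, the values are equal. Otherwise, let $w_s$ and $w_t$ be the weights of the two cycles. Consider the joint walk on triples of a node of $G_s$, a node of $G_t$ and a coordinate. Its cycle winds $k$ times around the first cycle and $k'$ times around the second, where $1\le k,k'\le m$. Thus $kw_s=k'w_t$, and $p$ divides $w_s$ iff it divides $w_t$. So the values are again equal, and $E$ holds.

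On the other hand, (Com) yields the valid identity

$$\mathsf{wf}_{x_0}\big(x_i\leftarrow f(x_{(i+1)\bmod p})\ \text{ for }0\le i<p\big)=\mathsf{wf}(x\leftarrow f(x)).$$

Interpret its sort by a single coordinate, and $f$ by a pointer of weight 1. The left-hand side is $c_0$, and the right-hand side is $c_1$. ∎

## 7 Conclusion and Discussion

We have decided and axiomatised the identities of the well-founded fixed point, answering both questions of Carayol and Ésik. The signed translation explains why this theory is smaller than that of least fixed points. An unknown module may switch signs at any step, so the semantics can test each position at which a recursive call recurs. Unfolding a term, splitting a system and duplicating its equations preserve these positions from some point on. Moving a recursive call along a cycle in general does not.

Two directions remain open. First, Ésik (1999) reduced the commutative identities of iteration theories to identities associated with finite groups. That reduction uses laws that fail for $\mathsf{wf}$, and we do not know whether (Com) can be reduced in the same way. Second, our symbols are uninterpreted. An axiomatisation that also covers conjunction, disjunction and negation would describe the safe rewritings of logic programs and SHACL documents in which only some modules are unknown.

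## References

Arnold, A., and Niwiński, D. 2001. *Rudiments of μ-Calculus*. Elsevier.

Bloom, S. L., and Ésik, Z. 1993. *Iteration Theories: The Equational Logic of Iterative Processes*. Springer.

Bloom, S. L., and Ésik, Z. 2000. There is no finite axiomatization of iteration theories. In *Proc. LATIN*.

Bogaerts, B., and Jakubowski, M. 2021. Fixpoint semantics for recursive SHACL. In *Proc. ICLP (Technical Communications)*.

Carayol, A., and Ésik, Z. 2016. An analysis of the equational properties of the well-founded fixed point. In *Proc. KR*. Full version in *J. Log. Algebr. Methods Program.* 86, 2017.

Carton, O., and Maceiras, R. 1999. Computing the Rabin index of a parity automaton. *RAIRO Theor. Informatics Appl.* 33.

Conway, J. H. 1971. *Regular Algebra and Finite Machines*. Chapman and Hall.

Denecker, M.; Brewka, G.; and Strass, H. 2015. A formal theory of justifications. In *Proc. LPNMR*.

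Denecker, M.; Marek, V.; and Truszczyński, M. 2000. Approximations, stable operators, well-founded fixpoints and applications in nonmonotonic reasoning. In *Logic-Based Artificial Intelligence*. Kluwer.

Ésik, Z. 1980. Identities in iterative and rational algebraic theories. *Computational Linguistics and Computer Languages* 14.

Ésik, Z. 1999. Group axioms for iteration. *Inf. Comput.* 148.

Immerman, N. 1988. Nondeterministic space is closed under complementation. *SIAM J. Comput.* 17.

Oudshoorn, A.; Ortiz, M.; and Šimkus, M. 2026. Static analysis of recursive SHACL. In *Proc. KR*. arXiv:2605.02787.

Santocanale, L. 2002. Free μ-lattices. *J. Pure Appl. Algebra* 168.

Szelepcsényi, R. 1988. The method of forced enumeration for nondeterministic automata. *Acta Informatica* 26.

Van Gelder, A. 1993. The alternating fixpoint of logic programs with negation. *J. Comput. Syst. Sci.* 47.

Van Gelder, A.; Ross, K. A.; and Schlipf, J. S. 1991. The well-founded semantics for general logic programs. *J. ACM* 38.

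Vennekens, J.; Gilis, D.; and Denecker, M. 2006. Splitting an operator: Algebraic modularity results for logics with fixpoint semantics. *ACM Trans. Comput. Log.* 7.
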